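\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\title{Periodicity of Y-systems and random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

A $Y$-system is a rational recursion attached to a pair of Dynkin
diagrams. The first examples arose in Zamolodchikov's study of the
thermodynamic Bethe ansatz \cite{zam}, and the general definition is
due to Ravanini, Tateo and Valleriani \cite{rtv}. These authors
predicted that all solutions are periodic. Our subject is the pair
$A_r\times A_k$ (Theorem \ref{main}).

When one of the diagrams is $A_1$, periodicity was established in
\cite{fs,gt} for type $A$ and in \cite{fz} for all types. The case
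$A_r\times A_k$ was settled by Volkov \cite{volk} and by Szenes
\cite{sz}. Volkov writes down a periodic family of ratios of
determinants, checks with the Pl\"ucker relation that they solve the
system, and then shows that every solution belongs to the family.
Szenes lifts a solution to a flat matrix-valued connection on a graph,
and proves that a certain parallel transport is anti-diagonal. An
equivalent theorem on the octahedron recurrence is due to Henriques
\cite{hen}. Keller \cite{kel} later treated all pairs of diagrams by
means of cluster categories.

Another route passes through birational rowmotion on a rectangle,
whose periodicity has several proofs \cite{gr1,mr,jl1,gr2}. Glick and
Grinberg observed that the $Y$-variables can be written as ratios of
rowmotion labels, so that with some further work each periodicity
yields the other (see the introduction of \cite{gr2}).

Here we give a short proof which works with the given solution itself.
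The numbers $Y/(1+Y)$ and $1/(1+Y)$ add up to $1$, and we use them as
the step probabilities of two walks on an $r\times k$ grid, one moving
forward and one backward. The $Y$-system then says that the forward
walk at one moment is the reversal of the backward walk at the next.
At a fixed moment, the two walks are dual to each other. Together,
these facts carry the values of $Y$ from one side of the grid to the
opposite side. No parameterization or lift has to be constructed, and
there are no determinants, matrices or genericity arguments. The proof
uses no outside results.

{\bf Sources}. The closest earlier argument is that of Grinberg and
Roby for rowmotion \cite{gr2}, and our plan is taken from it: compare
sums over ascending and descending paths, obtain the result on the
boundary, and propagate it inward. Proposition \ref{reversal} plays
the part of their transition equation. Proposition \ref{duality} is a
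probabilistic form of their conversion lemma, which they also prove by
an interpolation. Johnson and Liu \cite{jl2} derive the related chain
shifting lemma from the duality of plane trees, and in probability
such identities are known as Siegmund duality \cite{sieg}. Slanted
slices of the lattice, and the fact that one face determines a
solution, appear in \cite{volk}. What we believe to be new is the
reading of the $Y$-system as the reversal of a walk, and the direct
proof that results from it.

\section{The system and the formulation of the theorem}

Fix integers $r,k\geq1$, and let
\[
\Lambda_{rk}=\{(n,i,j)\in\Z^3;\;1\leq i\leq r,\ 1\leq j\leq k\}.
\]
A {\em solution of the $Y$-system} is a map $Y:\Lambda_{rk}\to\C^*$
such that
\begin{multline}\label{ysys}
Y(n-1,i,j)\,Y(n+1,i,j)\\
=\frac{\bigl(1+Y(n,i-1,j)\bigr)\bigl(1+Y(n,i+1,j)\bigr)}
{\bigl(1+1/Y(n,i,j-1)\bigr)\bigl(1+1/Y(n,i,j+1)\bigr)}
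\end{multline}
for all $(n,i,j)\in\Lambda_{rk}$. A factor which refers to a point
outside $\Lambda_{rk}$ is understood to be $1$.

\begin{theorem}\label{main}
Every solution of the $Y$-system satisfies
\[
Y(n,i,j)=Y(n+r+k+2,\,r+1-i,\,k+1-j).
\]
In particular, it has period $2(r+k+2)$ in $n$.
\end{theorem}

For $r=k=1$ the system reads $Y(n-1,1,1)Y(n+1,1,1)=1$, and the theorem
is immediate. We leave this case aside, and make two observations.

\noindent{\bf Regularity}: A solution never takes the value $-1$.
Indeed, if $k\geq2$, then every value $Y$ occurs in a denominator of
\eqref{ysys} as $1+1/Y$. If $r\geq2$, then it occurs in a numerator as
$1+Y$, while the left-hand side is nonzero.

\noindent{\bf Uniqueness}: Two solutions which agree on the face $i=1$
are equal. Indeed, for $i<r$ we can solve \eqref{ysys} for
$1+Y(n,i+1,j)$ in terms of values whose second coordinate is $i$ or
$i-1$, and so the claim follows by induction on $i$.

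\section{Random walks}

\subsection{The shifted system}
Fix a solution $Y$. For $(t,i,j)\in\Lambda_{rk}$, put
\[
u_t(i,j)=\frac{Y(t+i+j,i,j)}{1+Y(t+i+j,i,j)},\qquad
v_t(i,j)=\frac{1}{1+Y(t+i+j,i,j)}.
\]
These are nonzero numbers whose sum is $1$. The missing factors of
\eqref{ysys} are accounted for by setting
\begin{equation}\label{bdry}
v_t(0,j)=v_t(r+1,j)=u_t(i,0)=u_t(i,k+1)=1.
\end{equation}
Since $Y=u/v$, $\;1+Y=1/v$ and $1+1/Y=1/u$, equation \eqref{ysys} with
$n=t+1+i+j$ becomes
\[
\frac{u_t(i,j)}{v_t(i,j)}\cdot\frac{u_{t+2}(i,j)}{v_{t+2}(i,j)}
=\frac{u_{t+2}(i,j-1)\,u_t(i,j+1)}{v_{t+2}(i-1,j)\,v_t(i+1,j)}.
\]
Separating $t$ from $t+2$, we obtain
\begin{equation}\label{cell}
\frac{u_t(i,j)\,v_t(i+1,j)}{v_t(i,j)\,u_t(i,j+1)}
=\frac{v_{t+2}(i,j)\,u_{t+2}(i,j-1)}{u_{t+2}(i,j)\,v_{t+2}(i-1,j)}.
\end{equation}

\subsection{The two walks}
Consider the grid with vertices $(i,j)$, where $0\leq i\leq r$ and
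$0\leq j\leq k$. We draw $i$ increasing to the East and $j$ to the
North, and name each of the $rk$ cells after its northeast corner. For
every $t\in\Z$ we define two walks on this grid.
\begin{itemize}
\item The {\em forward $t$-walk} leaves the southwest corner of the
cell $(i,j)$ by a step East with probability $u_t(i,j)$, and by a step
North with probability $v_t(i,j)$. It stops at $(r,k)$.
\item The {\em backward $t$-walk} leaves the northeast corner of the
cell $(i,j)$ by a step West with probability $u_t(i,j)$, and by a step
South with probability $v_t(i,j)$. It stops at $(0,0)$.
\end{itemize}
On a side of the grid where only one of the two steps is possible,
that step has probability $1$, in agreement with \eqref{bdry}. Thus
the edges of every cell $(i,j)$, including those at the boundary,
carry the following probabilities.

\begin{center}
\small
\setlength{\unitlength}{1mm}
\begin{picture}(124,43)(0,-13)
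\thicklines
\put(14,0){\vector(1,0){20}}
\put(14,0){\vector(0,1){20}}
\put(34,0){\vector(0,1){20}}
\put(14,20){\vector(1,0){20}}
\put(14,0){\circle*{1.6}}
\put(24,-2){\makebox(0,0)[t]{$u_t(i,j)$}}
\put(24,22){\makebox(0,0)[b]{$u_t(i,j+1)$}}
\put(12.5,10){\makebox(0,0)[r]{$v_t(i,j)$}}
\put(35.5,10){\makebox(0,0)[l]{$v_t(i+1,j)$}}
\put(24,-9){\makebox(0,0)[t]{forward $t$-walk}}
\put(106,20){\vector(-1,0){20}}
\put(106,20){\vector(0,-1){20}}
\put(86,20){\vector(0,-1){20}}
\put(106,0){\vector(-1,0){20}}
\put(106,20){\circle*{1.6}}
\put(96,-2){\makebox(0,0)[t]{$u_{t+2}(i,j-1)$}}
\put(96,22){\makebox(0,0)[b]{$u_{t+2}(i,j)$}}
\put(84.5,10){\makebox(0,0)[r]{$v_{t+2}(i-1,j)$}}
\put(107.5,10){\makebox(0,0)[l]{$v_{t+2}(i,j)$}}
\put(96,-9){\makebox(0,0)[t]{backward $(t+2)$-walk}}
\end{picture}
\end{center}

If $Y$ is positive, these are ordinary random walks. In general our
probabilities are complex numbers, and the terminology is shorthand
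for finite sums. The probability of a trajectory is the product over
its steps, and that of an event is the sum over its trajectories. We
never use positivity, only the fact that the probabilities of the
steps leaving a vertex add up to $1$.

\begin{prop}\label{reversal}
Let $\gamma$ be a path from $(0,0)$ to $(r,k)$ with steps East and
North. The probability that the forward $t$-walk from $(0,0)$ follows
$\gamma$ equals the probability that the backward $(t+2)$-walk from
$(r,k)$ follows $\gamma$ in reverse.
\end{prop}

\begin{proof}
Suppose that $\gamma$ runs along the northwest border of the cell
$(i,j)$, and reroute it along the southeast border. As the picture
shows, this multiplies the first probability by the left-hand side of
\eqref{cell}, and the second by the right-hand side. Any two paths are
connected by such moves and their inverses, so the ratio of the two
probabilities does not depend on $\gamma$. Both have sum $1$ over all
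$\gamma$, hence the ratio is $1$.
\end{proof}

\section{Crossing probabilities and duality}

For $0\leq p\leq q\leq k$, let $F_t(p,q)$ be the probability that the
forward $t$-walk started at $(0,p)$ visits $(r,q)$. Likewise, let
$B_t(p,q)$ be the probability that the backward $t$-walk started at
$(r,q)$ visits $(0,p)$. Each walk is certain to reach its final
corner, so
\begin{equation}\label{ones}
F_t(p,k)=B_t(0,q)=1.
\end{equation}
We also need the nonzero numbers
\[
a_t(p)=\prod_{j=1}^{p}v_t(1,j),\qquad b_t(q)=\prod_{j=q+1}^{k}v_t(r,j).
\]
The first is the probability that the forward $t$-walk from $(0,0)$
visits $(0,p)$, and the second is the probability that the backward
$t$-walk from $(r,k)$ visits $(r,q)$.

\begin{cor}\label{cross}
For $0\leq p\leq q\leq k$ we have
\[
a_t(p)\,F_t(p,q)=b_{t+2}(q)\,B_{t+2}(p,q).
\]
\end{cor}

\begin{proof}
Sum Proposition \ref{reversal} over the paths which pass through both
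$(0,p)$ and $(r,q)$.
\end{proof}

The next statement compares the two walks for the same $t$, and does
not depend on the $Y$-system.

\begin{prop}\label{duality}
For $0\leq p\leq q<k$ we have
\[
F_t(p,q)=B_t(p+1,q+1).
\]
\end{prop}

\begin{proof}
Let $m=r+q-p$. Run the forward $t$-walk $x_0,\dots,x_m$ from
$x_0=(0,p)$ and, independently, the backward $t$-walk $y_0,\dots,y_m$
from $y_0=(r,q+1)$. Write $d(x,y)$ for the first coordinate of $y$
minus that of $x$, and let $\pi_s$ be the probability that
$d(x_s,y_{m-s})\leq0$.

For $s=m$ this event means that $x_m=(r,q)$, and for $s=0$ it means
that $y_m=(0,p+1)$. Hence $\pi_m=F_t(p,q)$ and $\pi_0=B_t(p+1,q+1)$,
and it suffices to show that $\pi_{s+1}=\pi_s$ for $0\leq s<m$.

Fix the positions $x=x_s$ and $y=y_{m-s-1}$. Their coordinate sums are
$p+s$ and $p+s+2$. We ask for the probability that $d\leq0$ after one
more step, taken forward from $x$ in the case of $\pi_{s+1}$, and
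backward from $y$ in the case of $\pi_s$. In both cases a horizontal
step lowers $d$ by $1$ and a vertical step leaves it unchanged. So
both probabilities are $1$ if $d(x,y)\leq0$, and both are $0$ if
$d(x,y)\geq2$. If $d(x,y)=1$, then $x$ and $y$ are the southwest and
northeast corners of one cell, and both probabilities are $u_t(y)$.
Multiplying by the probability of the pair $(x,y)$ and summing, we get
$\pi_{s+1}=\pi_s$.
\end{proof}

\section{The completion of the proof}

Set $B_t(p,k+1)=1$ for $0\leq p\leq k+1$. By \eqref{ones}, Proposition
\ref{duality} then holds for $q=k$ as well, and Corollary \ref{cross}
turns into
\begin{equation}\label{shift}
a_t(p)\,B_t(p+1,q+1)=b_{t+2}(q)\,B_{t+2}(p,q),
\qquad 0\leq p\leq q\leq k.
\end{equation}
As $B_t(0,q)=1$, induction on $p$ shows that no $B_t(p,q)$ vanishes.
We may therefore form the cross-ratios
\[
R_t(p,q)=\frac{B_t(p+1,q)\,B_t(p,q+1)}{B_t(p,q)\,B_t(p+1,q+1)},
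\qquad 0\leq p<q\leq k.
\]
A factor depending only on $p$ or only on $q$ cancels from such a
ratio, so \eqref{shift} gives
\begin{equation}\label{travel}
R_t(p+1,q+1)=R_{t+2}(p,q),\qquad 0\leq p<q<k.
\end{equation}

At the two ends of its range, $R$ is a single variable of the system.
Indeed, the cases $q=k$ and $p=0$ of \eqref{shift} say that
$B_{t+2}(p,k)=a_t(p)$ and $B_t(1,q+1)=b_{t+2}(q)$. Hence
\[
R_{t+2}(p,k)=\frac{a_t(p+1)}{a_t(p)}=v_t(1,p+1),\qquad
R_t(0,q)=\frac{b_{t+2}(q-1)}{b_{t+2}(q)}=v_{t+2}(r,q).
\]
For $1\leq j\leq k$, we pass from one end to the other by applying
\eqref{travel} $j-1$ times:
\[
v_t(1,j)=R_{t+2}(j-1,k)=R_{t+2j}(0,k+1-j)=v_{t+2j+2}(r,k+1-j).
\]
In the original variables, with $n=t+1+j$, this reads
\[
Y(n,1,j)=Y(n+r+k+2,\,r,\,k+1-j).
\]

Finally, \eqref{ysys} is invariant under translation in $n$ and under
the reflections $i\mapsto r+1-i$ and $j\mapsto k+1-j$. Thus
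\[
(n,i,j)\mapsto Y(n+r+k+2,\,r+1-i,\,k+1-j)
\]
is a solution too. We have just shown that it agrees with $Y$ on the
face $i=1$, so by the uniqueness property it agrees with $Y$
everywhere. This proves Theorem \ref{main}. \qed

\end{document}
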